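\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repeatThmSeparate}{Theorem \ref{thm:separate}}
\newtheorem*{repeatThmBound}{Theorem \ref{thm:bound}}

\title[A Short Proof of Ketchell's Satellite Bounds]{A Short Proof of Ketchell's Bounds on the Crossing Number and Arc Index of Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By finding short longitudes on normal tori, we give a simple proof of Ketchell's theorem that a satellite knot $K$ with companion $C$ and wrapping number $w$ has crossing number $c(K)\geq\frac25(w^2c(C))^{1/11}$ and arc index $\alpha(K)\geq\frac45(w\alpha(C))^{1/7}$. The same argument gives bounds with exponents $1/8$ and $1/4$.
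\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It is still unknown whether a satellite knot can have smaller crossing number than its companion. To fix terms, let $V\subset S^3$ be a solid torus whose core $C$ is a non-trivial knot. A knot $K$ in the interior of $V$ is a \emph{satellite} with \emph{companion} $C$ if it is not a core of $V$ and lies in no ball in $V$. Its \emph{wrapping number} $w\geq1$ is the least number of points in which it meets a meridian disc of $V$. Problem 1.2 of the K3 list \cite{K3} asks whether $c(K)\geq c(C)$, and even whether $c(K)\geq w^2c(C)$.

There are positive answers for certain Whitehead doubles and cables of adequate knots \cite{KL,KM}, and for certain highly twisted satellites \cite{BaM}. For arbitrary satellites, Freedman and He \cite{FH} bounded $c(K)$ below using the winding number and the genus of $C$, and Lackenby \cite{Lac14} proved that $c(C)\leq10^{13}c(K)$. Ketchell recently obtained the following bounds for the crossing number and the arc index $\alpha$ \cite[Theorem 1.1]{Ket}. The purpose of this paper is to give a short proof of them.

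\begin{theorem}[Ketchell]
\label{thm:bound}
Every satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies
\[
c(K)\geq\frac25\,(w^2c(C))^{1/11}\qquad\text{and}\qquad\alpha(K)\geq\frac45\,(w\alpha(C))^{1/7}.
\]
\end{theorem}

Ketchell's proof converts a grid diagram of $K$ into one that visibly follows a diagram of $C$. This involves bounding the binding weight of a JSJ torus, simplifying its foliation by Dynnikov's moves \cite{Dyn}, rerouting $K$ and classifying the resulting tori. Tori that are not JSJ need a further argument. That work also gives results about patterns, links and satellite diagrams, which we do not reprove. For Theorem \ref{thm:bound} all of these steps can be avoided, because it is enough to bound $w$ and $\alpha(C)$ separately.

\begin{theorem}
\label{thm:separate}
Every satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies
\[
w\leq\frac12\,\alpha(K)\qquad\text{and}\qquad\alpha(C)\leq32\,\alpha(K)^3.
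\]
\end{theorem}

This implies $c(K)\geq\frac14(w^2c(C))^{1/8}$ and $\alpha(K)\geq\frac12(w\alpha(C))^{1/4}$, and these imply Theorem \ref{thm:bound}.

The bound on $w$ is a weak form of Schubert's theorem on bridge number \cite{Sch}, and we prove it directly. Together with Lackenby's theorem it gives $w^2c(C)=O(c(K)^3)$, so our exponents are not the best available if very large constants are allowed. However, that route passes through the long proof in \cite{Lac14}, which itself depends on Lackenby's theorems about composite knots and about core curves of solid tori. We use none of these theorems. Beyond basic 3-manifold topology, we assume only normalisation of incompressible surfaces, the classification of annuli in knot exteriors, and the standard inequalities \eqref{eq:standard} below.

Several of our techniques are borrowed. Proposition \ref{prop:onto} adapts the parallelity bundle argument by which Lackenby finds a cable of a prime companion with few crossings \cite[Theorem 1.5]{Lac14}, and the simultaneous treatment of prime summands follows \cite{Lac09}. The triangulation and the straightening of normal discs come from \cite{Lac15}, and the tiles are those of braid foliation theory \cite{BiM,Dyn}. Ketchell combines these tools in \cite[Section 6]{Ket}, where he counts the separatrices crossed by curves outside the parallelity bundle. He also draws a longitude in the pages to get $\alpha(C)\leq2\alpha(K)^4$ for JSJ tori \cite[Theorem 9.1]{Ket}. The ingredient added here is a cheap way to pass from cables to the companion. The lemma that bounds $w$ also bounds the winding numbers of the cables, and so a few of them can be spliced into a longitude.

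The proof is organised as follows. In Section \ref{sec:arc} we prove the lemma on wrapping numbers. In Section \ref{sec:normal} we normalise one torus for each prime summand of $C$, find a small graph on it that carries a longitude, and estimate the arc index of curves on it. In Section \ref{sec:bound} we splice cycles of this graph and deduce both theorems.

\section{Arc presentations and wrapping numbers}
\label{sec:arc}

\subsection{Arc presentations}

Write $S^3$ as the join of two circles $S^1_\phi$ and $S^1_\theta$, and call $S^1_\phi$ the \emph{binding}. For $t\in S^1_\theta=\mathbb R/2\pi\mathbb Z$, the \emph{page} $D_t$ is the closed disc obtained by coning the binding to $t$. Off the binding, $\theta$ denotes the function equal to $t$ on $D_t$. An \emph{arc presentation} of a knot $J$ places it as a union of finitely many arcs, properly embedded in distinct pages. The \emph{arc index} $\alpha(J)$ is the least possible number of arcs. For all knots $J$ and $J'$,
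\begin{equation}
\label{eq:standard}
c(J)\leq\alpha(J)^2,\qquad\alpha(J)\leq c(J)+2,\qquad\alpha(J\#J')\leq\alpha(J)+\alpha(J').
\end{equation}
The first holds because a presentation with $n$ arcs gives a diagram made of $n$ horizontal and $n$ vertical segments. For this and the third, see Cromwell \cite{Cro}. The second is due to Bae and Park \cite{BP}; see also \cite[Theorem 3]{NOY}.

\subsection{Meridian discs from pairs of pages}

The \emph{winding number} of an oriented closed curve in a solid torus $U$ is its class in $H_1(U)\cong\mathbb Z$. Its absolute value is at most the wrapping number. A \emph{longitude} is any simple closed curve on $\partial U$ with winding number $\pm1$. It has the knot type of the core.

The next proof is a standard sweepout argument. For meridians lying in two pages, compare \cite{Pla} and \cite[Lemma 5.1]{Ket}. For the use of level spheres to bound wrapping numbers, compare \cite{KWL}.

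\begin{lemma}
\label{lem:sweep}
Let $J$ be a knot in the interior of a knotted solid torus $U$. Suppose that for all distinct $s,t$ outside some finite set, the sphere $D_s\cup D_t$ meets $J$ in at most $m$ points. Then the wrapping number of $J$ in $U$ is at most $m/2$.
\end{lemma}

\begin{proof}
Perturb $F=\partial U$ so that it is transverse to the binding and, off the binding, $\theta|_F$ is Morse with distinct critical values. Call $t$ \emph{good} if it is neither critical nor in the given finite set. We may assume that $0$ is good. For good $t\in(0,2\pi)$, let $F_t$ be the part of $F$ in the pages $D_s$ with $0\leq s\leq t$. Thus $\partial F_t=F\cap(D_0\cup D_t)$.

We claim that some $\partial F_t$ contains a curve essential in $F$. Suppose not. Then for each good $t$, cutting $F$ along $\partial F_t$ gives one piece of genus one, and the other pieces lie in discs. The map $H_1(F_t)\to H_1(F)$ has rank $2$ if $F_t$ contains the genus one piece, and rank $0$ otherwise. For $t$ near $0$ the surface $F_t$ consists of discs and annuli, and for $t$ near $2\pi$ its complement does. So the rank goes from $0$ to $2$ without taking the value $1$. But passing a critical value attaches a single cell to $F_t$, which raises the rank by at most one. This proves the claim.

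For such a $t$, the essential curves cut off at least two innermost discs of $D_0\cup D_t$. One of them, $\Delta$, meets $J$ in at most $m/2$ points. Every curve of $F\cap\operatorname{int}\Delta$ bounds a disc in $F$. Surger $\Delta$ along these discs, innermost first, and discard the resulting spheres. This gives a compressing disc for $F$ and creates no intersections with $J$. Since $U$ is knotted, this is a meridian disc of $U$.
\end{proof}

\section{Normal satellite tori}
\label{sec:normal}

From now on $K$, $V$ and $C$ are as in the introduction, and $n=\alpha(K)$. The torus $\partial V$ is incompressible in $S^3\setminus K$. In particular $K$ is non-trivial, so $n\geq3$ and $c(K)\geq3$.

\subsection{Normal form}

Take an arc presentation of $K$ with $n$ arcs, and make each arc a pair of radii of its page. Then $K$ meets each of $S^1_\phi$ and $S^1_\theta$ in $n$ points, which divide that circle into $n$ edges. The join of the two subdivided circles is a triangulation $\mathcal T$ of $S^3$ with $n^2$ tetrahedra. The knot $K$ is a union of edges, each running from one circle to the other, and \emph{it contains every vertex of $\mathcal T$}. If $t$ is interior to an edge of $S^1_\theta$, then $D_t$ consists of one flat triangle in each of the $n$ tetrahedra around that edge.

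Write $C=C_1\#\cdots\#C_r$ with each $C_i$ prime. Choose disjoint balls $B_i$ such that $B_i\cap V$ is a tube around an arc of $C$ tied in the knot $C_i$. Then $X_i=\overline{B_i\setminus V}$ is a copy of the exterior of $C_i$, and $V_i=\overline{S^3\setminus X_i}$ is a solid torus with core $C_i$. The torus $T_i=\partial X_i$ is incompressible in the exterior of $V$, being either a swallow-follow torus or, if $r=1$, parallel to $\partial V$. Hence it is incompressible in $S^3\setminus K$.

We have no further use for $V$. Move the disjoint manifolds $X_i$ by an isotopy of $S^3\setminus K$ so that $T=\bigcup T_i$ is in general position and has least \emph{weight} $|T\cap\mathcal T^{(1)}|$. We may take $T$ to be \emph{normal}, meaning that it meets each tetrahedron in triangles cutting off a vertex and squares separating two opposite edges. Indeed, the usual procedure \cite[Chapter 3]{Mat} makes an incompressible surface in an irreducible manifold normal, by an isotopy that does not increase weight. Its moves avoid $K$: each either moves a disc across a ball in $S^3\setminus K$, or pushes $T$ across part of an edge that $T$ already meets.

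Finally we straighten $T$ without changing its normal isotopy class. Make its arcs in the faces straight and its triangles flat. Make each square a pair of flat triangles, using corresponding diagonals for parallel squares. A square meets both of $S^1_\phi$ and $S^1_\theta$ or neither. If it meets both, use the diagonal joining the two circles. Such a diagonal lies in a page, and we call it a \emph{separatrix}.

\subsection{Exposed discs}

We have no bound on the number of normal discs, but only a few of them will matter.

\begin{definition}
A normal disc of $T_i$ is \emph{exposed} unless the adjacent piece of $X_i$ in its tetrahedron is the product region between two normal discs of the same type. The graph $\Gamma_i\subset T_i$ has a node in each exposed disc, and an edge across each normal arc shared by two exposed discs.
\end{definition}

In a tetrahedron, the discs of $T$ form at most four stacks of parallel triangles and one stack of parallel squares. An exposed disc is at an end of its stack, with $\bigcup X_i$ lying beyond that end. The vertices of $\mathcal T$ lie on $K$, hence in no $X_i$, so this cannot happen at the end of a triangle stack that faces its vertex. Therefore
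\begin{equation}
\label{eq:count}
\text{each tetrahedron has at most $4$ exposed triangles and $2$ exposed squares.}
\end{equation}

We need the classical fact that an essential annulus in a knot exterior either extends to a sphere decomposing the knot as a non-trivial connected sum, or is the cabling annulus of a torus or cable knot (see \cite[Chapter 15]{BZ} or \cite[Lemma 1.2]{KO}). A cabling annulus has integral slope. So a properly embedded annulus in $X_i$ whose boundary curves are essential in $T_i$ is either bounded by longitudes or boundary-parallel.

\begin{proposition}
\label{prop:onto}
The map $H_1(\Gamma_i)\to H_1(V_i)\cong\mathbb Z$ is onto.
\end{proposition}

\begin{proof}
Since $X_i$ contains no vertex of $\mathcal T$, it meets the edges in segments with both ends on $T_i$. Take the union of these segments, the rectangles of $X_i$ between parallel normal arcs in faces, and the product regions of $X_i$ between parallel normal discs. These are compatibly fibred by intervals, so a thin regular neighbourhood $\mathcal B$ of the union in $X_i$ is an $I$-bundle over a compact surface. Its $\partial I$-bundle is $H=\mathcal B\cap T_i$. Its frontier in $X_i$ consists of vertical annuli, each of which misses $\mathcal T^{(1)}$ but runs alongside at least one of the segments.

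The surface $G=\overline{T_i\setminus H}$ lies in the exposed discs and misses their corners, so every loop in $G$ is homotopic in $T_i$ into $\Gamma_i$. It therefore suffices to find a longitude in $G$.

\textbf{Case 1: some curve of $\partial H$ is essential in $T_i$.} Let $A$ be the vertical annulus containing it. The other curve of $\partial A$ is also essential, since $T_i$ is incompressible. If these curves are longitudes, we are done. Otherwise $A$ is parallel to an annulus $A'\subset T_i$ through a product region $W\subset X_i$.

Let $\sigma$ be a segment of $X_i\cap\mathcal T^{(1)}$ that $A$ runs alongside. After pushing $A$ to the other side of $\sigma$ if necessary, we have $\sigma\subset W$, and $A$ still misses $\mathcal T^{(1)}$. Now isotope $A'$ across $W$ to $A$. This avoids $K$ and the other tori. It removes the endpoints of $\sigma$ from $T\cap\mathcal T^{(1)}$ and adds no points, contradicting least weight.

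\textbf{Case 2: every curve of $\partial H$ bounds a disc in $T_i$.} Then some component $F$ of $G$ or of $H$ is the complement in $T_i$ of a possibly empty union of disjoint discs. If $F\subset G$, then $G$ contains a longitude.

Suppose that $F\subset H$. The component of $\mathcal B$ containing $F$ is not a product, because a torus does not contain two disjoint subsurfaces of genus one. So its mid-surface is one-sided, and $F$ is its whole $\partial I$-bundle. Extend each boundary curve of the mid-surface across half of its vertical annulus, and cap it off with the adjacent disc of $T_i\setminus F$. The result is a closed embedded one-sided surface in $S^3$, which is impossible.
\end{proof}

\subsection{Curves on the tori}

We now show that the arc index of a curve on $T_i$ is controlled by the separatrices it crosses.

\begin{lemma}
\label{lem:tiles}
The separatrices cut $T_i$ into discs, which we call \emph{tiles}. Each tile is a bigon with its two corners on the binding, and is swept out by arcs that lie in pages and join these corners.
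\end{lemma}

\begin{proof}
Call a face of $\mathcal T$ \emph{transverse} if it contains an edge of $S^1_\theta$. The other faces lie in pages. Cutting the normal discs along the separatrices gives pieces of two kinds.
\begin{enumerate}
\item[(a)] A flat triangle with a corner on the binding. The opposite side lies in a transverse face, and the pages meet the triangle in the segments from the corner to that side.
\item[(b)] A normal disc missing the binding. It has a side in each of the two transverse faces of its tetrahedron, and the pages meet it in arcs joining these sides. At a corner on $S^1_\theta$ the arc shrinks to a point.
\end{enumerate}
Glue the pieces along their sides in transverse faces. We obtain chains with a piece of kind (a) at each end, and possibly cycles of pieces of kind (b).

A cycle would pass through all the tetrahedra around an edge of $S^1_\theta$. A piece of kind (b) that meets one edge from a vertex $u\in S^1_\theta$ to the binding meets both such edges of its tetrahedron. So, for some $u$, the cycle would meet every edge from $u$ to the binding. Two of these edges lie in $K$, so there are no cycles.

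Each chain is a bigon swept out by arcs in pages. A side of this bigon that meets $S^1_\theta$ consists of two separatrices. Any other side is a whole arc of $T_i\cap D_u$ for a vertex $u\in S^1_\theta$, and is shared with the bigon on the other side of $D_u$. Glue the bigons along these shared sides. They cannot close up cyclically, since $T_i$ is not a sphere, so they form the required tiles.
\end{proof}

\begin{lemma}
\label{lem:curve}
Let $\lambda$ be an essential simple closed curve on $T_i$ that misses $S^1_\phi\cup S^1_\theta$ and crosses the separatrices transversely in $\ell$ points. Then $\alpha(\lambda)\leq\ell$.
\end{lemma}

\begin{proof}
Let $N$ be a thin tube around the binding. It meets $T_i$ in meridian discs of $N$, each of which meets every page in one radius. By an isotopy in $T_i$, slide the $\ell$ crossing points along their separatrices into $N$. They divide $\lambda$ into $\ell$ arcs, each lying in a tile and having its ends near the corners.

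A system of disjoint arcs in a disc is determined up to isotopy by how it pairs its endpoints. So we may arrange that each arc with both ends near the same corner lies in $N$, and that each other arc leaves $N$ just once and crosses its tile within a page. We may take these pages to be distinct.

Now $\lambda$ consists of at most $\ell$ arcs in distinct pages, joined by disjoint chords of the discs $T_i\cap N$. Slide the chords along $N$ into distinct meridian discs, dragging the ends of the arcs within their pages. Then straighten each chord, in its own disc, into two radii. This is an arc presentation with at most $\ell$ arcs.
\end{proof}

\section{Bounding the complexity of the companion}
\label{sec:bound}

The longitude found in Proposition \ref{prop:onto} may run over $\Gamma_i$ very many times. We use Lemma \ref{lem:sweep} to find one that does not.

\begin{proposition}
\label{prop:longitude}
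If $T_i$ has $q_i$ exposed squares, then $\alpha(C_i)\leq16nq_i$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an oriented simple cycle of $\Gamma_i$. It visits each exposed disc at most once. Draw it using one straight segment in each triangle it visits and at most two in each square, so that it crosses each diagonal at most once. Then $\gamma$ crosses the separatrices at most $q_i$ times.

By \eqref{eq:count}, $\gamma$ has at most $8$ segments in each tetrahedron. So all but finitely many pages meet it in at most $8n$ points. Apply Lemma \ref{lem:sweep} to $\gamma$ in a slight enlargement of $V_i$, with $m=16n$. It shows that the winding number of $\gamma$ lies in $[-8n,8n]$.

Simple cycles generate $H_1(\Gamma_i)$. So by Proposition \ref{prop:onto} there is a list $\gamma_1,\dots,\gamma_k$ of oriented simple cycles, with repetition allowed, whose winding numbers sum to $1$. Choose it with $k$ least. We order the list as in the one-dimensional Steinitz lemma: take next a term of positive winding number if the running total is at most $0$, and one of non-positive winding number otherwise. Such a term remains because the final total is $1$. All running totals then lie in $(-8n,8n]$. They are distinct, since otherwise we could delete a block of terms with sum zero. Hence $k\leq16n$.

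Perturb $\gamma_1,\dots,\gamma_k$ into general position on $T_i$, with their double points off the separatrices, and smooth each double point according to the orientations. We get disjoint simple closed curves with total winding number $1$, which cross the separatrices at most $kq_i$ times in all. The inessential ones have winding number $0$. The essential ones are parallel, so their winding numbers agree up to sign, and must therefore be $\pm1$. Any essential one is thus a longitude of $V_i$, and has knot type $C_i$. Lemma \ref{lem:curve} gives $\alpha(C_i)\leq kq_i\leq16nq_i$.
\end{proof}

Both theorems now follow.

\begin{repeatThmSeparate}
Every satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies
\[
w\leq\frac12\,\alpha(K)\qquad\text{and}\qquad\alpha(C)\leq32\,\alpha(K)^3.
\]
\end{repeatThmSeparate}

\begin{proof}
Two pages that contain no arc of $K$ meet $K$ only in its $n$ points on the binding, so $w\leq n/2$ by Lemma \ref{lem:sweep}. By \eqref{eq:count} we have $\sum q_i\leq2n^2$. Hence \eqref{eq:standard} and Proposition \ref{prop:longitude} give
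\[
\alpha(C)\leq\sum_i\alpha(C_i)\leq16n\sum_iq_i\leq32n^3.\qedhere
\]
\end{proof}

\begin{repeatThmBound}
Every satellite knot $K$ with companion $C$ and wrapping number $w$ satisfies
\[
c(K)\geq\frac25\,(w^2c(C))^{1/11}\qquad\text{and}\qquad\alpha(K)\geq\frac45\,(w\alpha(C))^{1/7}.
\]
\end{repeatThmBound}

\begin{proof}
Put $c=c(K)$, and recall that $n,c\geq3$. By \eqref{eq:standard}, $n\leq c+2\leq2c$. Theorem \ref{thm:separate} and \eqref{eq:standard} now give
\[
w\alpha(C)\leq(2n)^4\qquad\text{and}\qquad w^2c(C)\leq(w\alpha(C))^2\leq(4c)^8.
\]
These are the bounds with exponents $1/4$ and $1/8$ stated in the introduction. Finally,
\[
(2n)^4\leq\frac{16}{27}\,n^7\leq\Bigl(\frac{5n}{4}\Bigr)^7\qquad\text{and}\qquad(4c)^8\leq\frac{4^8}{27}\,c^{11}\leq\Bigl(\frac{5c}{2}\Bigr)^{11},
\]
where the last step uses $4^8/27<2500<(5/2)^{11}$.
\end{proof}

\end{document}
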